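\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\baselineskip=16pt

\title{Many optimal subspace codes in $\PG(4,q)$\\ and a sharp bound in $\PG(2k,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that $\cA_q(5,3)=2q^3+2$. We show that this value is attained by at least $q^{(4-o(1))q}$ inequivalent codes. We then consider codes of minimum distance $2k-1$ in $\PG(2k,q)$ containing a linear lifted MRD code and the dual of such a code. For every $k\ge3$ and all $q$ above an explicit bound, their largest size is $2q^{k+1}+1$, one less than the formula for $k=2$ suggests.
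\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $v$ over $\GF(q)$. A $(v,M,d)_q$ {\em subspace code} is a set of $M$ subspaces of $V$, of arbitrary dimensions, such that
$$
d_s(X,Y)=\dim(X+Y)-\dim(X\cap Y)\ge d
$$
for any two distinct members $X,Y$. The largest possible $M$ is written $\cA_q(v,d)$, and a code of this size is {\em optimal}. Two codes are {\em equivalent} if a collineation or a correlation maps one onto the other. One wants to know both the value of $\cA_q(v,d)$ and the optimal codes.

Cossidente, Pavese and Storme \cite{CPS} and, independently, Honold, Kiermaier and Kurz \cite{HKK} proved that $\cA_q(5,3)=2q^3+2$. For every $k\ge2$ it is shown in \cite[Theorem 3.3]{HKK} that
$$
2q^{k+1}+1\le \cA_q(2k+1,2k-1)\le 2q^{k+1}+2 .
$$
Moreover $\cA_2(7,5)=34$, and the optimal codes with these parameters were classified by computer in \cite{HKK2}. We carry the theorem on $\cA_q(5,3)$ further in two directions.

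In Section 2 we construct, in every characteristic, at least
$$
q^{2q-27}\bigl((q-1)!\bigr)^2=q^{(4-o(1))q}
$$
inequivalent optimal $(5,2q^3+2,3)_q$ codes. For $q\ge 3$ none of them contains a lifted MRD code of lines. Indeed, the points missed by their lines do not lie in a plane, as they do for the codes of lines and planes in \cite{CPS}.

In Section 3 we ask whether the theorem persists for $k\ge3$. We determine the largest size of a code containing a linear lifted MRD code and the dual of such a code, for every $k\geq 3$ and $q\ge\bigl(k(k+1)(2k+1)^2/3\bigr)^4$. The answer is $2q^{k+1}+1$, whereas it is $2q^{k+1}+2$ for $k=2$. The same bound holds for all $q$ when linearity is replaced by a transitivity condition satisfied by the odd characteristic construction of \cite{CPS}. We do not determine $\cA_q(2k+1,2k-1)$ itself for $k\ge3$: our upper bounds need a hypothesis on the code.

Our starting point is the shortened Gabidulin code of \cite{HKK}. Replacing a regulus by its opposite is a classical device, which appears in this context in \cite{CPS} and, for $q=2$, in \cite{G}. Here we replace $2(q-1)$ reguli at once. Bounds for constant dimension codes containing a lifted MRD code go back to \cite{ES}. Applying the Hasse--Weil bound to the component of a curve through a simple rational point is a standard method for MRD codes, see for instance \cite{BZ}. The work in Section 3 lies in finding such a point.

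\subsection{Preliminaries}

From now on $\dim V=2k+1$ with $k\ge2$. Dimensions are vector space dimensions, so points, lines, planes and solids have dimension $1,2,3,4$. We write $[n]=(q^n-1)/(q-1)$.

A set of $k$--subspaces and $(k+1)$--subspaces has minimum distance at least $2k-1$ if and only if the following three conditions hold:
\begin{itemize}
\item[i)] its $k$--subspaces are pairwise disjoint;
\item[ii)] its $(k+1)$--subspaces pairwise meet in a point, that is, no hyperplane contains two of them;
\item[iii)] each of its $k$--subspaces meets each of its $(k+1)$--subspaces in at most a point.
\end{itemize}
By Beutelspacher's theorem \cite{B}, $V$ contains at most $q^{k+1}+1$ pairwise disjoint $k$--subspaces. Dually, at most $q^{k+1}+1$ subspaces satisfy ii).

A {\em lifted MRD code} with {\em axis} $S$ is a set $\cL'$ of $q^{k+1}$ pairwise disjoint $k$--subspaces, all disjoint from the $(k+1)$--subspace $S$. Since $q^{k+1}[k]=[2k+1]-[k+1]$, they cover every point outside $S$. If $L_0\in\cL'$, the members of $\cL'$ are the graphs $\{u+g(u)\mid u\in L_0\}$ of the maps $g$ in some subset $\Psi$ of $\Hom(L_0,S)$. We call $\cL'$ {\em linear} if $\Psi$ is a $\GF(q)$--subspace. This does not depend on the choice of $L_0$.

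Dually, a {\em dual lifted MRD code} with axis $T$ is a set $\cP'$ of $q^{k+1}$ subspaces of dimension $k+1$, pairwise meeting in a point and all disjoint from the $k$--subspace $T$. Every hyperplane not containing $T$ contains exactly one of them. We call $\cP'$ linear if its members are the graphs of the maps in a subspace $\Phi$ of $\Hom(P_0,T)$ for one, and hence every, $P_0\in\cP'$.

We now give coordinates for the shortened Gabidulin code. Let $F=\GF(q^{k+1})$, let $\Tr$ be the trace from $F$ to $\GF(q)$, and put $\wp(x)=x^q-x$. The map $\wp$ has kernel $\GF(q)$ and image $U=\ker\Tr$. Fix $\alpha\in F$ with $\Tr(\alpha)\ne0$. In $V=U\times F$ consider
$$
S=\{0\}\times F,\qquad T=\{0\}\times U,
$$
$$
L_a=\{(u,au)\mid u\in U\},\qquad P_m=\{(\wp(x),\alpha x+\wp(mx))\mid x\in F\},\qquad a,m\in F .
$$
The element $e_m=\alpha+\wp(m)$ has non--zero trace, and
\begin{equation}\label{id}
\alpha x+\wp(mx)=m^q\wp(x)+e_mx .
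\end{equation}
We refer to $\{L_a\mid a\in F\}$ as the {\em lifted Gabidulin code}.

\begin{lemma}\label{base}
The subspaces $L_a$ form a linear lifted MRD code with axis $S$, and the subspaces $P_m$ form a linear dual lifted MRD code with axis $T$. Furthermore $P_m\cap S=\langle(0,e_m)\rangle$ and $\dim(L_a\cap P_m)\le1$. Hence these subspaces, together with $S$, form a $(2k+1,2q^{k+1}+1,2k-1)_q$ code.
\end{lemma}
\begin{proof}
The assertion on the $L_a$ is clear. The vector of $P_m$ with parameter $x$ lies in $S$ only if $x\in\GF(q)$, and it then equals $(0,e_mx)$. So $\dim P_m=k+1$, $P_m\cap S=\langle(0,e_m)\rangle$ and $P_m\cap T=0$.

Let $m\ne m'$, and suppose that $x$ and $x'$ give the same vector of $P_m$ and $P_{m'}$. Then $x'-x\in\GF(q)$, and the trace of the second coordinate gives $x'=x$. It follows that $(m-m')x\in\GF(q)$, so $P_m\cap P_{m'}$ is a point. Linearity holds because $\wp(mx)$ is $\GF(q)$--linear in $m$.

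By \eqref{id}, $L_a\cap P_m$ is given by the roots of $(m^q-a)\wp(x)+e_mx$. This polynomial has degree at most $q$ and does not vanish at $x=1$.
\end{proof}

\section{The case $k=2$}

In this section $F=\GF(q^3)$, so that $S$ is a plane and $T$ is a line of $S$. We also view $F$ as the affine space ${\rm AG}(3,q)$, whose lines are the sets $a+\GF(q)b$.

Fix $c\in U\setminus\{0\}$ and let $C=\langle(0,c)\rangle$, a point of $T$. The lines of $S$ are the subspaces $S_b=\{0\}\times bU$, with $b\in F^*$ determined up to a factor in $\GF(q)^*$. Let $S_{b_1},\dots,S_{b_q}$ be the lines of $S$ through $C$ other than $T$. The elements $b_i$ lie outside $\GF(q)$ and are pairwise non--proportional.

Let $b$ be one of the $b_i$ and let $A=a+\GF(q)b$. For each point $\langle u\rangle$ of $U$ put
$$
t_u=\langle (u,au),(0,bu)\rangle .
$$
The points of $t_u$ are $\langle(0,bu)\rangle$ and $\langle(u,a'u)\rangle$, $a'\in A$. Thus the $q+1$ lines $t_u$ form the regulus opposite to $\{L_{a'}\mid a'\in A\}\cup\{S_b\}$. Exactly one of them, namely $t_{c/b}$, passes through $C$. Let $\cN(A)$ be the set of the other $q$ lines. Each of these meets $S$ in a point of $S_b\setminus C$, hence in a point outside $T$.

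\begin{lemma}\label{lines}
The equation
\begin{equation}\label{forb1}
\Tr\bigl(y(b^{q^2}-b^q)\bigr)=\Tr(\alpha b^q)
\end{equation}
in $y$ defines an affine plane of $F$ parallel to the direction $b$. If $A$ is not contained in this plane, then no line of $\cN(A)$ lies in a plane $P_m$.
\end{lemma}
\begin{proof}
The left hand side is a non--zero linear form in $y$, and it vanishes at $y=b$.

Suppose that $t_u\subset P_m$. From $(0,bu)\in P_m$ we get $e_m=sbu$ for some $s\in\GF(q)$. From $(u,au)\in P_m$ and \eqref{id} we get an $x$ with $\wp(x)=u$ and $au=m^qu+e_mx$. Therefore $a=m^q+sbx$. Since the trace is invariant under $q$--th powers,
\begin{align*}
\Tr\bigl(m^q(b^{q^2}-b^q)\bigr)&=-\Tr\bigl(b^q\wp(m)\bigr)=\Tr(\alpha b^q)-s\Tr(b^{q+1}u),\\
\Tr\bigl(sbx(b^{q^2}-b^q)\bigr)&=s\Tr\bigl(b^{q+1}(x^q-x)\bigr)=s\Tr(b^{q+1}u).
\end{align*}
Adding these equalities shows that $a$ satisfies \eqref{forb1}. So all of $A$ does.
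\end{proof}

Next we treat the planes. Choose $x_0\in F\setminus\GF(q)$, and let $z_1,\dots,z_q$ be the elements of $x_0+\GF(q)$. They are pairwise non--proportional. Let $\Gamma$ be the solid $\langle\wp(x_0)\rangle\times F$, and put
$$
T_i=\langle T,(\wp(x_0),\alpha z_i)\rangle,\qquad 1\le i\le q.
$$
Since the values $\Tr(\alpha z_i)$ are distinct, $T_1,\dots,T_q$ are the planes of $\Gamma$ through $T$ other than $S$.

Let $z=z_i$ and $B=m+\GF(q)z^{-1}$. For each of the $q+1$ two--dimensional subspaces $E$ of $F$ containing $z$, put
$$
\pi_E=\{(\wp(x),\alpha x+\wp(mx)+\wp(y/z))\mid x,y\in E\}.
$$
This is a plane, because $\wp(E/z)$ is one--dimensional and $P_m\cap T=0$. Let $\cM(B)$ be the set of the $q$ planes $\pi_E$ with $1\notin E$. For such an $E$ the map $\wp$ is a bijection from $E$ to $U$. Hence $\pi_E\cap S$ is the point $\{0\}\times\wp(E/z)$, which lies on $T$.

\begin{lemma}\label{solids}
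A solid containing a plane of $\cM(B)$ contains no other plane of $\cM(B)$ and is different from $\Gamma$. It contains either $T_i$ or a plane $P_{m'}$ with $m'\in B$.
\end{lemma}
\begin{proof}
Identify $(x,w)\in F\times U$ with the vector $(\wp(x),\alpha x+\wp(mx)+w)$ of $V$. In these coordinates, for $s\in\GF(q)$,
$$
P_{m+s/z}=\{(x,s\wp(x/z))\mid x\in F\},\qquad T_i=\langle z\rangle\times U,\qquad \pi_E=E\times\wp(E/z).
$$
All these planes contain $(z,0)$, and $x\mapsto\wp(x/z)$ induces an isomorphism $F/\langle z\rangle\to U$. So, in the quotient by $\langle(z,0)\rangle$, the planes $P_{m+s/z}$ and $T_i$ become a regulus of $\PG(3,q)$, and the planes $\pi_E$ become the opposite regulus.

A plane of $\PG(3,q)$ through a line of one of these reguli contains exactly one line of each. Finally, $\Gamma$ contains $\pi_{\langle 1,z\rangle}$, which is not in $\cM(B)$.
\end{proof}

\begin{lemma}\label{planes}
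The equation
\begin{equation}\label{forb2}
\Tr\bigl((\alpha+\wp(y))z^{q+1}\bigr)=0
\end{equation}
in $y$ defines an affine plane of $F$ parallel to the direction $z^{-1}$. If $B$ is not contained in this plane, then no plane of $\cM(B)$ contains a line $L_a$.
\end{lemma}
\begin{proof}
The norm $z^{q+1}z^{q^2}$ lies in $\GF(q)$ and $z$ does not, so $z^{q+1}\notin\GF(q)$. Thus the linear form $y\mapsto\Tr(\wp(y)z^{q+1})$ is non--zero. Its value at $z^{-1}$ is $\Tr(z-z^q)=0$.

Suppose that $L_a\subset\pi_E\in\cM(B)$. Write $E=\langle z,x\rangle$ and $w=\wp(x/z)\ne0$. By \eqref{id} there are $s,s'\in\GF(q)$ with
$$
e_mz+(m^q-a)\wp(z)=sw,\qquad e_mx+(m^q-a)\wp(x)=s'w .
$$
Eliminating $m^q-a$ gives $e_m\bigl(z\wp(x)-x\wp(z)\bigr)\in wU$. Since $z\wp(x)-x\wp(z)=z^{q+1}w$, we obtain $e_mz^{q+1}\in U$. Hence $m$, and with it all of $B$, satisfies \eqref{forb2}.
\end{proof}

The two kinds of replacement can be carried out many times, independently of each other.

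\begin{theorem}\label{many}
For every prime power $q$ there are at least $\bigl(q^{q-1}(q-1)!\bigr)^2$ optimal $(5,2q^3+2,3)_q$ codes consisting of $q^3+1$ lines and $q^3+1$ planes. They fall into at least $q^{2q-27}\bigl((q-1)!\bigr)^2$ equivalence classes. For $q\ge3$ the codes can be chosen so that none contains a lifted MRD code of lines.
\end{theorem}
\begin{proof}
Choose pairwise disjoint affine lines $A_1,\dots,A_{q-1}$ of $F$, where $A_i$ has direction $b_i$ and is not contained in the plane \eqref{forb1} with $b=b_i$. There are $q^2$ affine lines with direction $b_i$. Of these, $q$ lie in the forbidden plane, and $q$ meet each of $A_1,\dots,A_{i-1}$. So there are at least $q^2-iq$ choices for $A_i$, and at least $q^{q-1}(q-1)!$ choices in all.

In the same way there are at least $q^{q-1}(q-1)!$ choices of pairwise disjoint affine lines $B_1,\dots,B_{q-1}$, where $B_i$ has direction $z_i^{-1}$ and is not contained in the plane \eqref{forb2} with $z=z_i$. Put
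\begin{align*}
\cL&=\{L_a\mid a\notin A_1\cup\dots\cup A_{q-1}\}\cup\cN(A_1)\cup\dots\cup\cN(A_{q-1})\cup\{S_{b_q}\},\\
\cP&=\{P_m\mid m\notin B_1\cup\dots\cup B_{q-1}\}\cup\cM(B_1)\cup\dots\cup\cM(B_{q-1})\cup\{T_q\}.
\end{align*}

\medskip\noindent{\em The lines are pairwise disjoint.}
The lines of $\cN(A_i)$ are pairwise disjoint, and they only use points of $S_{b_i}\setminus C$ and of the removed lines $L_a$, $a\in A_i$. These point sets are disjoint for different $i$, and they miss the remaining lines of $\cL$.

\medskip\noindent{\em No solid contains two of the planes.}
Let $\cH_m$ be the set of solids through $P_m$, and let $\cK_i$ be the set of solids through $T_i$ other than $\Gamma$. The sets $\cH_m$, $\cK_i$ and $\{\Gamma\}$ are pairwise disjoint. Indeed, any two planes $P_m$ span $V$, we have $P_m+T=V$, and any two planes $T_i$ span $\Gamma$. By Lemma \ref{solids}, a solid through a plane of $\cM(B_i)$ contains only one such plane, and it belongs to $\cK_i$ or to some $\cH_m$ with $m\in B_i$. The solids through $T_q$ form $\cK_q\cup\{\Gamma\}$. The claim follows.

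\medskip\noindent{\em No line lies in a plane.}
A line $L_a$ is not in a plane $P_m$ by Lemma \ref{base}, nor in a plane of $\cM(B_i)$ by Lemma \ref{planes}. It is not in $T_q$ because it misses $T$. Every other line of $\cL$ contains a point of $S\setminus T$, while $T_q$ and the planes of $\cM(B_i)$ meet $S$ inside $T$. Finally, a plane $P_m$ contains no line of $\cN(A_i)$ by Lemma \ref{lines}, and it does not contain $S_{b_q}$ because $P_m\cap S$ is a point.

\medskip
Hence $\cL\cup\cP$ is a code of size $2q^3+2$. It determines the sets $\bigcup A_i$ and $\bigcup B_i$. An affine line contained in $\bigcup A_i$ has $q$ points, so it meets some $A_i$ twice and coincides with it. Thus the code determines every $A_i$, and likewise every $B_i$. This proves the first assertion. If $q=p^h$, the group of collineations and correlations of $\PG(4,q)$ has order at most $2hq^{24}\le q^{25}$, which proves the second.

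Let $q\ge3$. Apart from $C$, the points of $T$ and of the discarded lines $t_{c/b_1}$ and $t_{c/b_2}$ lie on no line of $\cL$. Since $c/b_1$ and $c/b_2$ are linearly independent, these points span a solid. If $\cL$ contained a lifted MRD code, they would all lie in its axis, which is a plane.
\end{proof}

\begin{remark}\label{types}
With no replacement at all, the same proof shows that the subspaces $L_a$, $P_m$, $S_{b_q}$ and $T_q$ form an optimal code. This code contains a linear lifted MRD code and a linear dual lifted MRD code.

If we replace lines only, and exchange $T_q$ for a point of $T\setminus C$, we obtain at least $q^{q-1}(q-1)!$ optimal codes made of a point, $q^3+1$ lines and $q^3$ planes. These are of type I in the terminology of \cite{CPS}, and their duals are of type II.
\end{remark}

\section{The case $k\ge3$}

Throughout this section $\cC$ is a code of minimum distance at least $2k-1$ in $V$, and
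$$
\delta_k=\frac{k(k+1)(2k+1)^2}{3}.
$$
For $k=2$ an optimal code may contain a point or a solid. We first show that nothing similar happens for $k\ge3$. The hyperplane count in the proof is standard for partial spreads, compare \cite{HKK2}.

\begin{lemma}\label{layers}
Let $k\ge3$ and $|\cC|\ge2q^{k+1}+2$. Then $\cC$ consists of $q^{k+1}+1$ subspaces of dimension $k$ and $q^{k+1}+1$ subspaces of dimension $k+1$.
\end{lemma}
\begin{proof}
Two subspaces of dimension less than $k$ have distance at most $2k-2$. So there is at most one codeword $X$ of dimension less than $k$ and, dually, at most one codeword $Y$ of dimension greater than $k+1$. Let $n_i$ be the number of codewords of dimension $i$. As $n_k,n_{k+1}\le q^{k+1}+1$, both numbers are positive, and it suffices to show that neither $X$ nor $Y$ exists.

If $Y$ exists, its distance from a $(k+1)$--subspace is at most $3k+1-\dim Y$, so $\dim Y=k+2$. Then each codeword of dimension $k$ meets $Y$ in exactly one point, and covers $q[k-1]$ of the $q^{k+2}[k-1]$ points outside $Y$. Thus $n_k\le q^{k+1}$, with equality only if all points outside $Y$ are covered. Dually, if $X$ exists, then $\dim X=k-1$ and $n_{k+1}\le q^{k+1}$. Also, $X$ is disjoint from every codeword of dimension $k$.

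If both exist, then $n_k=q^{k+1}$. Hence $X\subset Y$ and $d_s(X,Y)=3<2k-1$, a contradiction.

If only $X$ exists, then $n_k=q^{k+1}+1$, and exactly $q^k$ points lie on no codeword of dimension $k$. A hyperplane containing $s$ such codewords contains
$$
[2k]-(q^{k+1}+1)[k-1]-sq^{k-1}=q^{k-1}(q+1-s)
$$
of these points. The average over all hyperplanes is $q^k[2k]/[2k+1]<q^{k-1}$, so some hyperplane contains none. But $X$ consists of such points and, having dimension at least $2$, meets every hyperplane. The case where only $Y$ exists is dual.
\end{proof}

\begin{lemma}\label{secant}
Let $k\ge3$ and $|\cC|\ge2q^{k+1}+2$, and suppose that $\cC$ contains a lifted MRD code with axis $S$.
\begin{itemize}
\item[a)] Every codeword of dimension $k+1$ meets $S$ in a point or a line, and at least one meets $S$ in a line.
\item[b)] If $\cC$ also contains a dual lifted MRD code $\cP'$, then some but not all members of $\cP'$ meet $S$ in a line.
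\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{layers} there is one further codeword $L_\infty$ of dimension $k$, and it must be a hyperplane of $S$. A codeword $P$ of dimension $k+1$ meets $L_\infty$ in at most a point, so $1\le\dim(P\cap S)\le2$. If this dimension were always $1$, we could add $S$ and obtain $q^{k+1}+2$ subspaces of dimension $k+1$ pairwise meeting in a point. This proves a).

Let $T$ be the axis of $\cP'$. The codeword $P_\infty$ of dimension $k+1$ outside $\cP'$ lies only in hyperplanes through $T$, so $T\subset P_\infty$. By a),
$$
j=\dim(S\cap T)\le2<k.
$$
There are $[k]-[j]$ hyperplanes containing $S$ but not $T$. Each contains exactly one $P\in\cP'$, and then $P\cap S$ is a line and the hyperplane is $P+S$. Conversely, if $P\in\cP'$ meets $S$ in a line, then $P+S$ is such a hyperplane. Hence exactly $[k]-[j]$ members of $\cP'$ meet $S$ in a line, and $0<[k]-[j]<q^{k+1}$.
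\end{proof}

We need three facts from algebraic geometry.
\begin{itemize}
\item[(F1)] The $v\times v$ matrices of rank at most $v-2$ form an irreducible variety of degree $v^2(v^2-1)/12$ \cite[Example 14.4.14]{F}.
\item[(F2)] The degree of an irreducible component of a linear section of a variety is at most the degree of the variety \cite[Example 12.3.1]{F}.
\item[(F3)] An absolutely irreducible projective curve over $\GF(q)$ of arithmetic genus $g$ has at least $q+1-2g\sqrt q$ rational points \cite{AP}. For a curve of degree $d$ one has $2g\le(d-1)(d-2)$.
\end{itemize}

\begin{lemma}\label{curve}
Let $M_0,M_1,N_1,\dots,N_4$ be linear maps between two spaces of dimension $2k+1$ over $\GF(q)$, with $M_1,N_1,\dots,N_4$ linearly independent. Suppose that $\dim\ker M_0=2$, and that $N_1,\dots,N_4$ induce a basis of $\Hom(\ker M_0,\coker M_0)$. If $q\ge\delta_k^4$, then there are $\varepsilon\in\GF(q)^*$ and $t_1,\dots,t_4\in\GF(q)$ such that
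$$
M=M_0+\varepsilon M_1+t_1N_1+\dots+t_4N_4
$$
has a kernel of dimension at least $2$.
\end{lemma}
\begin{proof}
Over the algebraic closure of $\GF(q)$, let $Z$ be the set of points $(\varepsilon,t_1,\dots,t_4)$ at which $M$ has rank at most $2k-1$. Choose bases over $\GF(q)$ in which
$$
M_0=\begin{pmatrix}I_{2k-1}&0\\0&0\end{pmatrix},\qquad M=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}.
$$
On the neighbourhood $\det M_{11}\ne0$ of the origin, $Z$ is defined by the four equations
$$
M_{22}-M_{21}M_{11}^{-1}M_{12}=0 .
$$
Their linear part at the origin is $M_{22}$. By hypothesis, their Jacobian matrix with respect to $t_1,\dots,t_4$ is therefore invertible there. So, at the origin, $Z$ is a smooth curve transversal to the hyperplane $\varepsilon=0$.

It follows that exactly one irreducible component $Z_0$ of $Z$ contains the origin. It is a curve not contained in $\varepsilon=0$. By uniqueness it is fixed by the Frobenius map, and so it is defined over $\GF(q)$.

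As $M_1,N_1,\dots,N_4$ are independent, $Z$ is a linear section of the variety in (F1) with $v=2k+1$, whose degree is $\delta_k$. By (F2), $\deg Z_0\le\delta_k$. By (F3), the projective closure of $Z_0$ has at least
$$
q+1-(\delta_k-1)(\delta_k-2)\sqrt q\ \ge\ 1+(3\delta_k-2)\sqrt q\ >\ 2\delta_k
$$
rational points. At most $\delta_k$ of them lie at infinity, and at most $\delta_k$ satisfy $\varepsilon=0$. Any other rational point is as required.
\end{proof}

The hyperplanes of the axis $S$ behave as members at infinity of a linear lifted MRD code. If a $(k+1)$--subspace meets $S$ in a line, then condition iii) fails for one of these members at infinity. The next result turns this into a failure for an actual member.

\begin{prop}\label{key}
Let $k\ge2$ and $q\ge\delta_k^4$. Let $\cL'$ be a linear lifted MRD code with axis $S$, and let $\cP'$ be a linear dual lifted MRD code. If some member of $\cP'$ meets $S$ in exactly a line, then there are $L\in\cL'$ and $P\in\cP'$ with $\dim(L\cap P)\ge2$.
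\end{prop}
\begin{proof}
Let $P_0\in\cP'$ meet $S$ in the line $\ell$, and let $T$ be the axis of $\cP'$. Fix $L_0\in\cL'$. Let $\Psi\le\Hom(L_0,S)$ and $\Phi\le\Hom(P_0,T)$ be the spaces describing $\cL'$ and $\cP'$. Both have dimension $k+1$.

Choose a hyperplane $S_0$ of $S$ through $\ell$, and a linear form $\xi$ on $S$ with kernel $S_0$. The non--zero elements of $\Psi$ are injective, so $\{g(u)\mid g\in\Psi\}=S$ for every non--zero $u\in L_0$. Hence no non--zero $u$ is annihilated by all the forms $\xi\circ g$, and
\begin{equation}\label{psi}
\{\xi\circ g\mid g\in\Psi\}=L_0^* .
\end{equation}
Since $\dim\Psi>\dim L_0$, there is a non--zero $g_0\in\Psi$ with $\xi\circ g_0=0$. Thus $g_0(L_0)=S_0$.

Let $\eta$ be a linear form on $V$ whose kernel is the hyperplane $H=S+P_0$. As $P_0+T=V$, it does not vanish on $T$. A non--zero $\phi\in\Phi$ has a one--dimensional kernel, so it maps onto $T$, and $\eta\circ\phi\ne0$. Comparing dimensions, we get
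\begin{equation}\label{phi}
\{\eta\circ\phi\mid\phi\in\Phi\}=P_0^* .
\end{equation}

For $g\in\Psi$ and $\phi\in\Phi$ define linear maps from $L_0\oplus P_0$ to $V$ by
$$
M_0(u,x)=g_0(u)-x,\qquad M_1(u,x)=u,\qquad N_{g,\phi}(u,x)=g(u)-\phi(x).
$$
Since $S_0\cap P_0=\ell$, the kernel $K$ of $M_0$ has dimension $2$, and it projects injectively into both $L_0$ and $P_0$. The image $I=S_0+P_0$ of $M_0$ is a hyperplane of $H$, and $H/I\cong S/S_0$.

We claim that the maps $N_{g,\phi}$ induce every element of $\Hom(K,V/I)$. By \eqref{psi}, the maps $N_{g,0}$ induce all of $\Hom(K,H/I)$. By \eqref{phi}, the maps $N_{0,\phi}$ induce all of $\Hom(K,V/H)$. Together these prove the claim.

Pick four maps $N_1,\dots,N_4$ of the form $N_{g,\phi}$ that induce a basis. They send $L_0$ into $S$, whereas $M_1$ is the identity on $L_0$. So $M_1,N_1,\dots,N_4$ are independent, and Lemma \ref{curve} applies. It yields $\varepsilon\in\GF(q)^*$, $g\in\Psi$ and $\phi\in\Phi$ such that the solutions $(u,x)$ of
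$$
\varepsilon u+(g_0+g)(u)=x+\phi(x)
$$
form a space of dimension at least $2$. The left hand side parametrizes bijectively the graph $L\in\cL'$ of $\varepsilon^{-1}(g_0+g)$. The right hand side parametrizes bijectively the graph $P\in\cP'$ of $\phi$. Therefore $\dim(L\cap P)\ge2$.
\end{proof}

The following theorem collects the results of this section.

\begin{theorem}\label{bound}
Let $k\ge3$, and let $\cC$ be a $(2k+1,M,2k-1)_q$ code containing a lifted MRD code $\cL'$ with axis $S$. Then
$$
M\le2q^{k+1}+1
$$
in each of the following cases:
\begin{itemize}
\item[a)] $\cL'$ is linear, $\cC$ contains a linear dual lifted MRD code, and $q\ge\delta_k^4$;
\item[b)] $\cC$ contains a dual lifted MRD code that is an orbit of a group of collineations fixing $S$;
\item[c)] $k=4$ and $\cL'$ is the lifted Gabidulin code.
\end{itemize}
In each case the bound is attained.
\end{theorem}
\begin{proof}
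Suppose that $M\ge2q^{k+1}+2$.

In case a), Lemma \ref{secant} b) provides a member of the dual lifted MRD code meeting $S$ in a line. Proposition \ref{key} then gives two codewords at distance at most $2k-3$, a contradiction.

In case b), all members of the orbit meet $S$ in subspaces of the same dimension, contrary to Lemma \ref{secant} b).

In case c), regard $V=U\times F$ as a subspace of $F^2$, where $F=\GF(q^5)$. By Lemma \ref{secant} a), some codeword $P$ of dimension $5$ meets $S=\{0\}\times F$ in a line. Every other one--dimensional $F$--subspace of $F^2$ meets $V$ in some $L_a$, and so meets $P$ in at most a point. A $5$--dimensional $\GF(q)$--subspace of $F^2$ with these two properties defines a $2$--club of rank $5$ in $\PG(1,q^5)$. De Boeck and Van de Voorde \cite{DV} proved that no such subspace exists, for any $q$.

The code of Lemma \ref{base} has size $2q^{k+1}+1$, and it satisfies the hypotheses on $\cC$ in a) and c). It also satisfies b). Indeed, the maps $x+w\mapsto x+\phi(x)+w$, with $x\in P_0$, $w\in T$ and $\phi\in\Phi$, form a group that is transitive on the subspaces $P_m$. This group fixes $S$ because $T\subset S$.
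\end{proof}

\begin{remark}
Combine Theorem \ref{bound} with Remark \ref{types}. For $k\ge2$ and $q\ge\delta_k^4$, a code of minimum distance $2k-1$ in $\PG(2k,q)$ containing a linear lifted MRD code and a linear dual lifted MRD code can have $2q^{k+1}+2$ codewords if and only if $k=2$.

The odd characteristic codes of \cite{CPS} satisfy the hypothesis of case b) with $k=2$. So that construction has no analogue of size $2q^{k+1}+2$ for any $k\ge3$ and any $q$.

Some hypothesis is needed for the bound $2q^{k+1}+1$, since $\cA_2(7,5)=34$. Whether $\cA_q(2k+1,2k-1)=2q^{k+1}+1$ for some pair $(q,k)$ remains open.
\end{remark}

\end{document}
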